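\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\id{\operatorname{id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\SL{\operatorname{SL}}
\newcommand\St{\mathrm{St}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}

\begin{document}
\title[$R$-matrices and prime divisors of multiplicity one]{$R$-matrices and prime divisors of multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

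\begin{abstract}
Let $H$ be a quasitriangular Hopf algebra of odd dimension, not necessarily semisimple. We show that a prime $p\geq 5$ which divides $\dim H$ exactly once either divides the dimension of the canonical triangular quotient of $H$, or splits off as a tensor factor $kC_p$. We apply this to the odd dimensions $q^nd$, with $q$ prime and $d$ square-free: for $n\le 2$ every quasitriangular Hopf algebra is semisimple, and for $n=3$ the non-semisimple ones come from the Frobenius--Lusztig kernels of $\mathfrak{sl}_2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

An $R$-matrix in a finite dimensional Hopf algebra $H$ determines Drinfeld's map
$$\Phi_R:H^*\to H,\qquad \Phi_R(f)=(f\otimes\id)(R_{21}R).$$
Natale proved that the image of $\Phi_R$ is the algebra of coinvariants of a canonical triangular quotient $\pi:H\to\overline H$ \cite[Theorem 4.4]{natale}. In particular,
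$$\dim H=\dim\Phi_R(H^*)\,\dim\overline H .$$
In characteristic zero the triangular part is understood, by Deligne's theorem \cite{deligne}. Much less is known about the other part when $H$ is not semisimple. The test problem considered in \cite{natale} is the following \cite[Question 6.5]{andrusk}.

\begin{question}\label{q}
Does square-free dimension force a Hopf algebra to be semisimple?
\end{question}

Natale gave a positive answer for quasitriangular Hopf algebras of odd dimension, and Bao, Yu and Zheng have recently removed the parity assumption \cite{byz}. Without an $R$-matrix, the case of dimension $pq$ has been settled by Zhen, Liu and Yu \cite{zly}.

The arguments in \cite{natale,byz} use that \emph{all} primes appear with multiplicity one. In this paper we show that the phenomenon behind them takes place one prime at a time, whatever the rest of the dimension may be. We denote by $C_n$ the cyclic group of order $n$.

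\begin{theorem}\label{main}
Let $(H,R)$ be a quasitriangular Hopf algebra. Assume that $\dim H$ is odd or, more generally, that $H$ is ribbon and $\dim\overline H$ is odd. Let $p\geq5$ be a prime which divides $\dim H$ exactly once. Then either $p$ divides $\dim\overline H$, or
$$(H,R)\simeq(kC_p,R_0)\otimes(H',R')$$
as quasitriangular Hopf algebras, with $(kC_p,R_0)$ factorizable.

The same holds for $p=3$ if $\dim\Phi_R(H^*)$ has at most one prime divisor other than $3$.
\end{theorem}

No group-like element, and no proper Hopf subalgebra, is given in advance. The point of the theorem is to produce them from the dimension alone. Iterating it we get the following.

\begin{corollary}\label{fact}
Let $H$ be a factorizable Hopf algebra which is ribbon or has odd dimension. Let $d$ be the product of the primes $p\ge5$ that divide $\dim H$ exactly once. Then $H\simeq kC_d\otimes H'$, with $H'$ factorizable.
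\end{corollary}

Our main application is the next theorem.

\begin{theorem}\label{appl}
Let $(H,R)$ be a non-semisimple quasitriangular Hopf algebra of odd dimension $q^nd$, where $q$ is prime and $d$ is square-free and prime to $q$. Then $n\geq3$, and $q$ divides the dimension of every projective $H$-module.

If $n=3$, then $H\simeq kC_e\otimes H'$, and there is an exact sequence of Hopf algebras
$$k\to u_\xi(\mathfrak{sl}_2)\to H'\to kG\to k,$$
where $\xi$ is a primitive $q$-th root of unity and $G$ is a group of order $d/e$.
\end{theorem}

The square-free integers make up $81\%$ of the odd integers, and those of the form $q^nd$ with $n\le3$ make up $97\%$. We stress that Question \ref{q} itself is not settled here. Neither is the case $p=3$ of Theorem \ref{main} without the extra hypothesis.

For \emph{semisimple} modular categories, results in the spirit of Corollary \ref{fact} are known; see \cite{dn}, \cite[Corollary 10.11]{bp} and \cite{burciu}, and also \cite{bd} for braided fusion categories of dimension $q^nd$. They rest on the divisibility of the dimension of the category by the squared dimensions of its simple objects. This divisibility fails already for $u_\xi(\mathfrak{sl}_2)$. We work instead with the principal $p$-block of the Grothendieck ring, and we show that a subgroup $\SL_2(\Z/p^a)$ of the modular group acts on it.

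Several ideas are borrowed. The use of traces of rotation operators comes from the theory of Frobenius--Schur indicators \cite{ksz,ns}. Section \ref{modular} adapts to projective classes the Galois symmetry of \cite{cg} and the congruence theorem of Ng and Schauenburg \cite{ns}. The invariance of the projective classes under the modular group, and the existence of a simple projective object, appear in \cite{cw,gr}. Lemma \ref{dvr} is modelled on Brauer's theory of blocks of defect one \cite{brauer}.

\medbreak The paper is organized as follows. Section \ref{ribbon} recalls what we need on ribbon categories. In Section \ref{idem} we relate the twist to the $p$-adic idempotents of the Grothendieck ring. Section \ref{modular} deals with the action of the modular group. Section \ref{block} is the core of the paper: it studies the principal block at a prime of multiplicity one. Theorems \ref{main} and \ref{appl} are proved in Section \ref{application}.

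\subsection{Preliminaries and notation}
We work over $k=\mathbb C$. The theorems pass in the usual way to any algebraically closed field of characteristic zero. Hopf algebras are finite dimensional, $G(H)$ is the group of group-like elements, and $\mathcal S$ is the antipode.

Our reference for tensor categories is \cite{egno}. A finite tensor category is \emph{integral} if the Frobenius--Perron dimensions of its objects are integers. A \emph{modular} category is a finite ribbon category, not necessarily semisimple, whose transparent objects are the multiples of $\mathbf 1$. By \cite{shimizu} this is equivalent to factorizability.

We write $\zeta_n$ for a primitive $n$-th root of unity and $\Z_p$ for the ring of $p$-adic integers. Whenever a prime $p$ is fixed, we identify $k$ with an algebraic closure of $\Q_p$.

\section{Quasitriangular Hopf algebras and ribbon categories}\label{ribbon}

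Let $\C$ be an integral finite ribbon category, with braiding $\beta$ and twist $\theta$. Let $X_0=\mathbf 1,X_1,\dots$ be the simple objects and $P_0,P_1,\dots$ their projective covers. We write $|X|$ for the Frobenius--Perron dimension and $\dim X$ for the categorical dimension, and we put $N=\sum_i|X_i||P_i|$.

Let $\Gr$ be the Grothendieck ring, which is commutative. Let $K$ be the $\Gr$-module with basis $\{P_i\}$, and $c:K\to\Gr$ the Cartan map. The pairing $\langle P,X\rangle=\dim_k\Hom(P,X)$ between $K$ and $\Gr$ is perfect, and $\langle XP,Y\rangle=\langle P,X^*Y\rangle$.

A \emph{character} is a ring homomorphism $\chi:\Gr\to k$. We put $\chi^*(X)=\chi(X^*)$, and we denote by $\delta$ the character $X\mapsto|X|$. By the Frobenius--Perron theorem, $\chi(X)$ has modulus at most $|X|$ for every object $X$. The elements
$$\Omega=\sum_i|X_i|P_i\in K,\qquad r=c(\Omega)\in\Gr$$
satisfy $X\Omega=|X|\Omega$ and $\delta(r)=N$. Every simple object occurs in $r$ with a positive coefficient.

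The twist has a single eigenvalue $\theta_b$ on each block $b$ of $\C$. For an indecomposable object $X$ in $b$ we also write $\theta_X$ for this number. It is a root of unity \cite{etingof}. Let $M$ be the least common multiple of the orders of the $\theta_b$. Once a prime $p$ is fixed, we call the $p$-part of $\theta_X$ the \emph{degree} of $X$. This grades the abelian groups $\Gr$ and $K$ by the roots of unity of $p$-power order.

For objects $W,Y$ and $m\geq1$, consider the automorphism
$$\tau=\bigl(\id_{W^{\otimes(m-1)}}\otimes(\theta_W\otimes\id_Y)\beta_{Y,W}\beta_{W,Y}\bigr)\bigl(\beta_{W,W^{\otimes(m-1)}}\otimes\id_Y\bigr)$$
of $W^{\otimes m}\otimes Y$. It rotates the $m$ strands coloured by $W$ one step around the strand coloured by $Y$. Since $m$ steps make a full turn,
\begin{equation}\label{turn}
\tau^m=\theta_{W^{\otimes m}\otimes Y}\,(\id\otimes\theta_Y^{-1}).
\end{equation}
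Hence, if $P$ and $Y$ are indecomposable, the only eigenvalue of $\tau^m$ on $\Hom(P,W^{\otimes m}\otimes Y)$ is $\theta_P/\theta_Y$.

\begin{lemma}\label{deeq}
Let $H$ be a ribbon Hopf algebra with $\dim\overline H$ odd. There are an integral modular category $\C$, with $N=\dim\Phi_R(H^*)$, and a group $G$ of order $\dim\overline H$ acting on $\C$ by ribbon autoequivalences, such that $\Rep H\simeq\C^G$. The forgetful functor $F:\Rep H\to\C$ and its adjoint $I$ satisfy
$$FI(X)\simeq\bigoplus_{g\in G}gX,\qquad IF(Y)\simeq\overline H\otimes Y.$$
\end{lemma}

\begin{proof}
By \cite[Theorem 4.4 (iii)]{natale}, $\Rep\overline H$ is the subcategory of transparent modules. Its dimension is odd, so by \cite{deligne} it is the Tannakian category $\Rep G$ of a group $G$ of odd order. On $\Rep G$ the twist is given by a central element of square $1$, so it is trivial.

Let $\C$ be the de-equivariantization of $\Rep H$ by $\Rep G$ \cite[Section 4]{dgno}. Only non-degeneracy needs a comment. If $X\in\C$ is transparent, then so is $I(X)$. Thus $I(X)\in\Rep G$, and the summand $X$ of $FI(X)$ is a multiple of $\mathbf 1$.
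\end{proof}

\section{Idempotents and the twist}\label{idem}

In this section $\C$ is an integral finite ribbon category, possibly degenerate, and $p$ is any prime.

\begin{proposition}\label{homog}
Let $e\in\Gr\otimes\Z_p$ be an idempotent. Then multiplication by $e$ preserves degrees.
\end{proposition}

\begin{proof}
Let $X_i$ and $X_j$ have different degrees. We must show that $\langle P_i,eX_j\rangle=0$.

The category $\C$ is the representation category of a ribbon quasi-Hopf algebra \cite[Proposition 6.1.14]{egno}. This algebra, its simple modules and their projective covers are defined over a finitely generated subfield $k_0$ of $k$. Since $k_0\cap\overline\Q$ is a number field, there is a constant $s$ such that $p^{n-s}$ divides $[k_0(\zeta_{p^{n+1}}):k_0]$ for all $n\geq s$.

Given such an $n$, choose a semisimple object $W$ whose class is congruent to $e$ modulo $p^n$. Put $m=p^n$ and $E=\Hom(P_i,W^{\otimes m}\otimes X_j)$. Then
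$$\dim_kE\equiv\langle P_i,eX_j\rangle\pmod{p^n}.$$
By \eqref{turn}, each eigenvalue of $\tau$ on $E$ is an $m$-th root of $\theta_{X_i}/\theta_{X_j}$, so its order is divisible by $p^{n+1}$. The characteristic polynomial of $\tau$ on $E$ has coefficients in $k_0$. Hence each of its irreducible factors over $k_0$ has degree divisible by $p^{n-s}$, and $p^{n-s}$ divides $\dim_kE$. Letting $n\to\infty$ we get the claim.
\end{proof}

\begin{corollary}\label{primes}
Every prime divisor of $M$ divides $N$.
\end{corollary}

\begin{proof}
If $p\nmid N$, then $r/N$ is an idempotent of $\Gr\otimes\Z_p$. So $r$ has the same degree as $\mathbf 1$, and hence so does every simple object.
\end{proof}

The next result shows that the second hypothesis in Theorem \ref{main} includes the first.

\begin{proposition}\label{odd}
A quasitriangular Hopf algebra $H$ of odd dimension admits a ribbon element.
\end{proposition}

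\begin{proof}
Let $u$ be the Drinfeld element, and let $\widetilde H=H\oplus Hv$ be the ribbon Hopf algebra obtained by adjoining a central square root $v$ of $u\mathcal S(u)$ \cite[Theorem 3.4]{rt}. Let $\iota$ be the one dimensional $\widetilde H$-module on which $H$ acts trivially and $v=-1$. Each block of $H$ lifts to exactly two blocks of $\widetilde H$. These are exchanged by $\iota$ and have opposite twists.

Take $p=2$ and $\C=\Rep\widetilde H$. Then $A=\Gr\otimes\Z_2$ is free over the local ring $\Z_2[\iota]$, and $A/(1-\iota)A=\Gr(\Rep H)\otimes\Z_2$. The idempotent $[H]/\dim H$ of this quotient lifts to an idempotent $e\in A$, because $(1-\iota)^2=2(1-\iota)$. The $\Z_2[\iota]$-module $eA$ is free with basis $e$. So for $X$ simple we can write
$$eX=(a+a'\iota)e,\qquad a+a'=|X|.$$
By Proposition \ref{homog}, the elements $e$ and $\iota e$ have degrees $1$ and $-1$, and $eX$ has the degree of $X$. Therefore $\deg X=\pm1$, and $eX$ equals $|X|e$ or $|X|\iota e$ accordingly. Specializing $\iota$ to $-1$, we see that $X\mapsto|X|\deg X$ is a character.

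Comparing with $\delta$, we find that every composition factor of a product $X\otimes Y$ of simple modules has degree $\deg X\deg Y$. So the blocks of degree $1$ form a ribbon subcategory of $\Rep\widetilde H$. Restriction to $H$ is a braided equivalence from it onto $\Rep H$.
\end{proof}

\section{The action of the modular group}\label{modular}

\emph{In this section and the next, $\C$ is an integral modular category.}

\medbreak Consider the ideal $V=c(K)\otimes k$ of $\Gr\otimes k$. The modified trace gives a perfect pairing between $\Hom(P,P')$ and $\Hom(P',P)$, for $P,P'$ projective \cite[Section 2.3]{dggpr}. Hence $(P,P')=\dim_k\Hom(P,P')$ defines a non-degenerate symmetric bilinear form on $V$. It satisfies $(Xv,w)=(v,X^*w)$, $(P,r)=|P|$ and $(r,r)=N$.

The blocks give an orthogonal decomposition $V=\bigoplus_bV_b$. Let $T$ be the operator acting by $\theta_b$ on $V_b$. The partial trace over $W$ of the double braiding is a natural endomorphism of the identity functor. Let $\varphi_b(W)$ be its eigenvalue on $b$. For the block of $\mathbf 1$ this is $\dim W$.

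We let $\SL_2(\Z)$ act on column vectors, and we put
$$\mathfrak t=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\mathfrak s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\mathfrak u=\mathfrak s\mathfrak t\mathfrak s^{-1}=\begin{pmatrix}1&-1\\0&1\end{pmatrix}.$$

\begin{proposition}\label{tqft}
There are a projective representation $\rho$ of $\SL_2(\Z)$ on $V$ and, for each primitive $\gamma\in\Z^2$, an algebra map $L_\gamma:\Gr\otimes k\to\End V$, with the following properties.
\begin{itemize}
\item[(i)] $\rho(g)L_\gamma(x)\rho(g)^{-1}=L_{g\gamma}(x)$ and $L_{-\gamma}(x)=L_\gamma(x^*)$.
\item[(ii)] $L_{(1,0)}(x)$ is multiplication by $x$, and $L_{(0,1)}(x)$ acts on $V_b$ by $\varphi_b(x)$.
\item[(iii)] For $m\geq1$, every object $W$, and $P,P'$ projective,
$$(P,L_{(m,l)}(W)P')=\Tr\bigl(\tau^l\,\big|\,\Hom(P,W^{\otimes m}\otimes P')\bigr).$$
\item[(iv)] $\mathfrak t$ acts by $T$, and $\mathfrak u$ acts as multiplication by an element of $\Gr\otimes k$.
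\end{itemize}
\end{proposition}

\begin{proof}
We use the TQFT of \cite[Theorem 1.1]{dggpr}. The following facts are contained in Sections 3 and 4 of that paper.
\begin{itemize}
\item[(T1)] The state space $\mathcal V$ of the torus is spanned by the vectors $[P,f]$. Here $[P,f]$ is a fixed solid torus whose core is coloured by a projective $P$ and carries a coupon $f\in\End P$. Any filling of the torus from the other side, with or without a ribbon graph, defines a linear form on $\mathcal V$.
\item[(T2)] Mapping classes act projectively on $\mathcal V$, and coloured curves in the thickened torus act linearly.
\item[(T3)] The invariant of $S^2\times S^1$ containing the closure of $f\in\End P$ is a fixed non-zero multiple of the trace of $f$ on $\Hom(\mathbf 1,P)$. This is the cutting property of a $0$-framed surgery meridian.
\end{itemize}

Let $\mathcal N\subseteq\mathcal V$ be the common kernel of the forms given by fillings that contain a projective edge. It is stable under mapping classes and curves. By (T1), applied to the opposite torus, it is enough to use the opposite solid tori with cores $(P',f')$. By (T3), such a filling sends $[P,f]$ to a fixed multiple of the trace of $h\mapsto fhf'$ on $\Hom(P',P)$. It follows that $\mathcal V/\mathcal N\simeq V$. The isomorphism sends $[P,f]$ to $\sum_\lambda\lambda\,c(P_\lambda)$, where the $P_\lambda$ are the generalized eigenspaces of $f$.

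Let $L_\gamma(W)$ be the action of the curve of class $\gamma$, coloured by $W$ and framed by the torus. Here $(1,0)$ is the longitude and $(0,1)$ the meridian. Then (i) and (ii) are immediate, and they imply that $L_\gamma$ is an algebra map on $\Gr\otimes k$. The curve $(m,l)$ sends $[P',\id]$ to $[W^{\otimes m}\otimes P',\tau^l]$, which gives (iii). The Dehn twist along the meridian sends $[P,f]$ to $[P,\theta f]$, so it acts by $T$.

The Dehn twist $\mathfrak u$ along the longitude commutes with the longitudinal curves. Thus $(P',\mathfrak uP)$ is obtained by closing $\mathfrak u[P'^*\otimes P,\id]$ with the empty solid torus. This is an additive function of the projective object $P'\otimes P^*$, so it equals $\langle P'P^*,\Theta\rangle=(P',\Theta P)$ for some $\Theta\in\Gr\otimes k$. This proves (iv).
\end{proof}

Let $S=\rho(\mathfrak s)$ and $U=STS^{-1}$. By (i) and (ii), $V$ is the direct sum of its eigenspaces $V_\chi$ for multiplication by $\Gr$. Moreover
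$$SV_\chi=V(\chi):=\bigoplus_{\varphi_b=\chi}V_b,\qquad SV(\chi)=V_{\chi^*}.$$
We say that $\chi$ \emph{occurs} if $V_\chi\neq0$. By (iv), $U$ acts on $V_\chi$ by a scalar $\theta_\chi$. Dual blocks have the same twist and dual characters. Therefore $\theta_\chi=\theta_{\chi^*}=\theta_b$ whenever $\chi=\varphi_b$. In particular $U$ is self-adjoint, and $\theta_{\dim}=1$.

Call $\chi$ \emph{projective} if it does not vanish on $V$. In this case $V$ contains the local factor of $\Gr\otimes k$ at $\chi$. So this factor is the line $V_\chi$, and it is spanned by an idempotent $e_\chi$. For instance, $e_\delta=r/N$.

Let $b$ be the block with $\varphi_b=\delta$, and let $X$ be a simple object in it. The non-zero scalar $\varphi_b(P_0)\id_X$ factors through the projective object $X\otimes P_0\otimes P_0^*$, so $X$ is projective. We denote this simple projective object by $\St$. It spans $V(\delta)$.

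For $m$ prime to $M$, let $\sigma_m$ be the automorphism $\zeta_M\mapsto\zeta_M^m$ of $\Q(\zeta_M)$.

\begin{lemma}\label{galois}
\begin{itemize}
\item[(i)] $L_\gamma$ depends only on the class of $\gamma$ modulo $M$.
\item[(ii)] Every character $\chi$ that occurs takes values in $\Q(\zeta_M)$. If $g\equiv\diag(m,m^{-1})$ modulo $M$, then $\rho(g)^{-1}V_\chi=V_{\sigma_m\chi}$. In particular $\chi^*=\sigma_{-1}\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an object $W$, and let $mm'\equiv1$ modulo $M$. Since $U^M=1$, the operator
$$\Psi_m=T^{-m'}L_{(m,1)}(W)T^{m'}$$
depends only on $m$ modulo $M$. Let $P,P'$ be indecomposable projective objects, and let $\ell\equiv m$ be a prime. On $E=\Hom(P,W^{\otimes\ell}\otimes P')$ consider the operator $\tau_0=(\theta_P/\theta_{P'})^{-m'}\tau$. By \eqref{turn} its eigenvalues are $\ell$-th roots of unity, and its trace is $(P,\Psi_mP')$.

Thus $(P,\Psi_mP')$ lies in $\Z[\zeta_\ell]$ for infinitely many $\ell$, and so it is a rational integer. It follows that $\Tr\tau_0^l=\Tr\tau_0$ for $l$ prime to $\ell$, and that $\Tr\tau_0\equiv\dim_kE$ modulo $\ell$. In other words,
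\begin{gather}
L_{(\ell,l)}(W)=T^{lm'}\Psi_mT^{-lm'},\label{cable}\\
(P,\Psi_mP')\equiv(P,W^\ell P')\pmod\ell.\label{frob}
\end{gather}

(i). Let $\gamma=(m,l)$, and suppose first that $m$ is prime to $M$. Applying $\mathfrak t^M$ if necessary, we may assume $l\neq0$. By Dirichlet's theorem, a power of $\mathfrak u^M$ takes $\gamma$ to a vector $(\ell,l)$, with $\ell$ a prime not dividing $Ml$. Then \eqref{cable} shows that $L_\gamma(W)$ depends only on $m$ and $l$ modulo $M$. The general case reduces to this one by applying a suitable power of $\mathfrak u$, which can be chosen to depend only on $\gamma$ modulo $M$.

(ii). Let $\sigma$ be any automorphism of $\overline\Q$ that extends $\sigma_m$. Let $v\in V_\chi$ have algebraic coordinates. By Chebotarev's theorem, a number field Galois over $\Q$ and containing all the numbers involved has infinitely many primes $\mathfrak l$ with Frobenius element $\sigma$. For almost all of them, \eqref{frob} gives
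$$(P,\Psi_mv)\equiv\chi(W)^\ell(P,v)\equiv\sigma\chi(W)\,(P,v)\pmod{\mathfrak l}.$$
So $\Psi_m$ acts on $V_\chi$ by $\sigma\chi(W)$. By (i) and \eqref{cable}, we have $\Psi_m=\rho(g)L_{(1,0)}(W)\rho(g)^{-1}$. Therefore $\rho(g)^{-1}V_\chi=V_{\sigma\chi}$. The case $g=1$ shows that $\chi$ takes values in $\Q(\zeta_M)$, and the case $g=-1$ gives the last claim.
\end{proof}

Let $\mathcal A$ be the algebra generated by all the operators $L_\gamma(x)$, and put $V^0=\mathcal Ar$. By Proposition \ref{tqft} (iv), $\mathcal A$ contains $U$ and $T$. So $V^0$ is stable under $\rho$.

Given a prime $p$, write $M=p^aM'$ with $p\nmid M'$, and accordingly $\SL_2(\Z/M)=G_p\times G_{p'}$. Let $T_p$ and $U_p$ be the $p$-parts of $T$ and $U$. They represent generators of $G_p=\SL_2(\Z/p^a)$. Note that $T_p$ multiplies a homogeneous element by its degree.

\begin{lemma}\label{congr}
\begin{itemize}
\item[(i)] The projective action on $V^0$ factors through $\SL_2(\Z/M)$, and $V^0\cap V_\chi\neq0$ for every $\chi$ that occurs.
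\item[(ii)] $\theta_{\sigma_m\chi}/\theta_\delta=(\theta_\chi/\theta_\delta)^{m^2}$ for every $\chi$ that occurs.
\item[(iii)] On $V^0$, the operators $T_p$ and $U_p$ are conjugate by an element of $\rho(G_p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). If $g\equiv1$ modulo $M$, then $\rho(g)$ commutes with $\mathcal A$, by Lemma \ref{galois}. It therefore preserves the line $V_\delta=kr$, and it is a scalar on $V^0$. The projection onto $V(\chi)$ belongs to $\mathcal A$, and $r$ has a non-zero component in each $V_b$. So $V^0$ meets $V(\chi)$, and hence also $V_\chi$.

(ii). For $g\equiv\diag(m,m^{-1})$ we have $\rho(g)U\rho(g)^{-1}=\lambda U^{m^2}$ on $V^0$, with $\lambda$ a scalar. By Lemma \ref{galois} (ii), $\theta_{\sigma_m\chi}=\lambda\theta_\chi^{m^2}$. Divide by the same identity for $\delta$.

(iii). The group $G_{p'}$ commutes with $T_p$ up to a homomorphism from $G_{p'}$ to the roots of unity of $p$-power order. This homomorphism is trivial, because $G_{p'}$ is generated by elements of order prime to $p$. So in $U_p=ST_pS^{-1}$ we may replace $\mathfrak s$ by its component in $G_p$.
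\end{proof}

\begin{lemma}\label{cauchy}
If a prime $p$ divides $N$ with odd multiplicity, then $p$ divides $M$.
\end{lemma}

\begin{proof}
Since $\mathfrak s=\mathfrak t\mathfrak u\mathfrak t$, we may normalize $S=TUT$. This operator is self-adjoint. It is defined over $\Q(\zeta_M)$, by Lemma \ref{galois}, and its determinant is a root of unity. So the scalar $S^4$ is a root of unity.

Write $Sr=\lambda\St$ and $S\,\St=\mu r$, with $\lambda,\mu\in\Q(\zeta_M)$. From $(Sr,\St)=(r,S\,\St)$ we get $\lambda=N\mu$. Hence $S^2r=N\mu^2r$, and $N\mu^2$ is a root of unity. Therefore $p$ ramifies in $\Q(\zeta_M)$.
\end{proof}

\section{The principal block at a prime of multiplicity one}\label{block}

\emph{Throughout this section $p$ is an odd prime that divides $N$ exactly once.}

\medbreak Let $\varepsilon$ be the primitive idempotent of $\Gr\otimes\Z_p$ with $\delta(\varepsilon)=1$, and put $\Lambda=\varepsilon(\Gr\otimes\Z_p)$. This is a local ring with residue field $\mathbb F_p$. It contains $r$ and it is stable under duality. Let $\Pi$ be the set of characters $\chi$ with $\chi(\varepsilon)=1$. Its elements other than $\delta$ will be called \emph{exceptional}.

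By Proposition \ref{homog}, $\Lambda$ is graded by the degree. By Lemma \ref{cauchy}, the element $r$ is not homogeneous. Hence $\Lambda$ has rank at least $2$.

Let $J$ be the subgroup of $(\Z/M)^\times$ defined by $m\equiv1$ modulo $M'$. It is the inertia group of $p$ in $\Q(\zeta_M)$.

\begin{lemma}\label{dvr}
The Cartan map is an isomorphism $\varepsilon(K\otimes\Z_p)\to\Lambda$. The characters in $\Pi$ are projective, and $J$ permutes the exceptional ones transitively.
\end{lemma}

\begin{proof}
The pairing $(P,X)\mapsto\langle P,X^*\rangle$ identifies the $\Lambda$-module $\varepsilon(K\otimes\Z_p)$ with $\Lambda^\vee=\Hom_{\Z_p}(\Lambda,\Z_p)$. Under this identification $\Omega$ corresponds to $\delta$, so it spans the socle of $\Lambda^\vee/p\Lambda^\vee$.

If $r\in p\Lambda$, then $r/N$ is an idempotent of $\Lambda$, and $\Lambda$ has rank one. So $r\notin p\Lambda$. Thus $c:\Lambda^\vee\to\Lambda$ is injective on the socle modulo $p$, and therefore bijective. In particular, every character in $\Pi$ is projective.

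The ring $O=\Lambda/\Z_pr$ is local and free over $\Z_p$. Let $\mathfrak m$ be its maximal ideal, and let $\mathfrak a$ be the kernel of $\delta$ on $\Lambda$. The map $\mathfrak a\to O$ is injective, with cokernel $\Z_p/N\Z_p=\mathbb F_p$. So $\mathfrak a\simeq\mathfrak m$. On the other hand, $c^{-1}(\mathfrak a)$ is the annihilator of $r$ in $\Lambda^\vee$, that is, $O^\vee$. Hence $\End_O(\mathfrak m)=\End_O(O^\vee)=O$.

Choose $x\in p^{-1}O\setminus O$ with $x\mathfrak m\subseteq O$. By the above, $x\mathfrak m\not\subseteq\mathfrak m$. Therefore $x\mathfrak m=O$, and $O$ is a discrete valuation ring with residue field $\mathbb F_p$. Its field of fractions is a totally ramified extension of $\Q_p$, and the exceptional characters are its embeddings into $k$. So the inertia group permutes them transitively. By Lemma \ref{galois}, it acts on them through $J$.
\end{proof}

It follows that $\Lambda_k=\Lambda\otimes_{\Z_p}k$ is a subspace of $V^0$, with basis $\{e_\chi\}_{\chi\in\Pi}$. It is stable under $T_p$ and $U_p$, hence under $G_p$. Let $\omega_\chi$ be the $p$-part of $\theta_\chi$, so that $U_pe_\chi=\omega_\chi e_\chi$.

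Let $m_0\in J$ be congruent to $-1$ modulo $p^a$. For $\varphi$ exceptional, put $\varphi'=\sigma_{m_0}\varphi$.

\begin{lemma}\label{spectrum}
The eigenvalue $\omega_\delta$ of $U_p$ on $\Lambda_k$ is simple. For $\varphi$ exceptional, the eigenspace of $\omega_\varphi$ is spanned by $e_\varphi$ and $e_{\varphi'}$. If $\omega_\varphi/\omega_\delta$ has order $p^h$, then $J$ acts on $\Pi$ through $(\Z/p^h)^\times$.
\end{lemma}

\begin{proof}
By Lemmas \ref{dvr} and \ref{congr} (ii), $h$ does not depend on $\varphi$. As $T_p$ is not a scalar on $\Lambda_k$, neither is its conjugate $U_p$. So $h\geq1$.

The operator $U_p^{p^h}$ is a scalar on $\Lambda_k$. The normal closure of $\mathfrak u^{p^h}$ in $G_p$ is the kernel of reduction modulo $p^h$ \cite{wohlfahrt}, so this kernel acts on $\Lambda_k$ by scalars. By Lemma \ref{galois} (ii), every $m\in J$ congruent to $1$ modulo $p^h$ then fixes $\varphi$.

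Finally, $\omega_{\sigma_m\varphi}=\omega_\varphi$ if and only if $m^2\equiv1$ modulo $p^h$. Since $p$ is odd, this means $m\equiv\pm1$.
\end{proof}

The following is the key step. Its hypotheses will be deduced from the Hopf algebra structure in Section \ref{application}.

\begin{proposition}\label{key}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] some exceptional character is fixed by $\sigma_{-m_0}$;
\item[(b)] the categorical dimension is fixed by $J$ and, if $p=3$, then $N$ has at most one other prime divisor.
\end{itemize}
Then $\chi(X)=|X|$ for every $\chi\in\Pi$ and every simple object $X$ of degree $1$.
\end{proposition}

\begin{proof}
Assume (a). Then $\varphi'=\varphi^*$ for one exceptional character, hence for all. The subspace $\Lambda_k^+$ of self-dual elements is stable under $T_p$ and $U_p$, and so under $G_p$. By Lemma \ref{spectrum}, $U_p$ has distinct eigenvalues on $\Lambda^+_k$. By Lemma \ref{congr} (iii), so does $T_p$.

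Thus the elements of degree $1$ in $\Lambda_k^+$ form a line, which contains $\varepsilon$. This gives $\varepsilon(X+X^*)=2|X|\varepsilon$. So $\chi(X)$ has real part $|X|$. Its modulus is at most $|X|$, and therefore $\chi(X)=|X|$.

\medbreak Assume (b). Apply Lemma \ref{congr} (ii) to the character $\dim$, with $m\in J$ congruent to $2$ modulo $p^a$. As $\theta_{\dim}=1$, we get $\omega_\delta^3=1$.

If $\omega_\delta=1$, then $1$ is a simple eigenvalue of $U_p$ on $\Lambda_k$, and hence of $T_p$. So $\varepsilon X=|X|\varepsilon$, and we are done. This settles the case $p\geq5$.

\medbreak It remains to exclude the case where $p=3$, $\omega=\omega_\delta$ has order $3$, and (a) fails. Since $T_3\varepsilon=\varepsilon$, we have $\omega_\varphi=1$ for some exceptional $\varphi$. By Lemma \ref{spectrum}, $\Pi=\{\delta,\varphi,\varphi'\}$. The character $\varphi^*$ is exceptional and differs from $\varphi'$. So $\varphi^*=\varphi\neq\varphi'=\sigma_{-m_0}\varphi$.

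On $\Lambda_k$, both $U_3$ and $T_3$ have eigenvalues $\omega,1,1$. Let $y$ be the component of $r$ of degree $\omega$, scaled so that $\delta(y)=1$. It is a positive rational combination of simple objects. Let $E$ and $E_\chi$ be the orthogonal projections of $\Lambda_k$ onto $ky$ and $ke_\chi$. Then
$$T_3=1+(\omega-1)E,\qquad U_3=1+(\omega-1)E_\delta.$$
These operators satisfy the braid relation up to a scalar. The scalar is $1$, because they have a common non-zero fixed vector. Also $E\ne E_\delta$, because $y$ is orthogonal to $\varepsilon$ and $e_\delta$ is not. Expanding the braid relation we find
$$\Tr(EE_\delta)=-\omega/(\omega-1)^2=1/3.$$
The central element $-1$ of $G_3$ commutes with $E$ and exchanges $E_\varphi$ and $E_{\varphi'}$. Therefore $\Tr(EE_\chi)=1/3$ for all three characters $\chi\in\Pi$.

Write $(e_\chi,e_\chi)=1/f_\chi$. Then $f_\delta=N$, and $f_\chi$ is an algebraic integer, because $f_\chi e_\chi=c\bigl(\sum_i\chi(X_i^*)P_i\bigr)$. The equality of the three traces and the relation $(y,\varepsilon)=0$ read
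$$\frac{\varphi(y)^2}{f_\varphi}=\frac{\varphi'(y)^2}{f_{\varphi'}}=\frac1N,\qquad
\frac1N+\frac{\varphi(y)}{f_\varphi}+\frac{\varphi'(y)}{f_{\varphi'}}=0.$$
So $z=1/\varphi(y)$ and $z'=1/\varphi'(y)$ satisfy $z+z'=-1$. Both have modulus at least $1$, so $z\neq z'$.

As $y$ is rational, the Galois group permutes $\varphi$ and $\varphi'$. Hence the field of values of $\varphi$ is the real quadratic field $\Q(z)$. Here $z$ is a root of $x^2+x+t$, where $t=zz'$ is rational of modulus greater than $1$. Choose a prime $\ell$ dividing the numerator of $t$. Then $\Q(z)$ is unramified at $\ell$. Moreover $\ell$ divides $N$, since $N^2/t^2=f_\varphi f_{\varphi'}$ is an integer.

But $\sigma_{m_0}$ and $\sigma_{-m_0}$ both act non-trivially on $\Q(z)$. So this field is ramified at $3$ and at a prime divisor of $M'$. By Corollary \ref{primes} and (b), these are all the prime divisors of $N$. This is a contradiction.
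\end{proof}

\begin{theorem}\label{pointed}
Under the hypotheses of Proposition \ref{key}, the blocks of degree $1$ form a tensor subcategory $\D$ of $\C$. Its centralizer $\D'$ is a pointed fusion category of dimension $p$, on which the twist is not trivial.
\end{theorem}

\begin{proof}
Let $\Omega_1$ and $r_1=c(\Omega_1)$ be the components of degree $1$ of $\Omega$ and $r$, and put $N_1=\delta(r_1)$. We have $r_1\in\Lambda$, and Proposition \ref{key} gives $r_1=N_1\varepsilon$. Thus $r_1^2=N_1r_1$.

The simple objects that occur in $r_1$ are exactly those of degree $1$, and their coefficients are positive. So their products contain only objects of degree $1$. Hence $\D$ is a tensor subcategory, of Frobenius--Perron dimension $N_1$.

By Lemma \ref{dvr}, $\Omega_1\in N_1(K\otimes\Z_p)$. The coefficient of $P_0$ in $\Omega_1$ is $1$, so $p\nmid N_1$.

On $\Lambda_k$, let $E_\delta$ be the spectral projection of $U_p$ for $\omega_\delta$, and let $E_1$ be that of $T_p$ for $1$. By Lemma \ref{spectrum}, $E_\delta$ is the orthogonal projection onto $kr$. Therefore
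$$\Tr(E_\delta E_1)=(r,r_1)/(r,r)=N_1/N.$$
The operators $T_p$ and $U_p$ have finite order and generate a finite group modulo scalars, so they generate a finite group. Also $p^aE_\delta$ and $p^aE_1$ are combinations of their powers with algebraic integer coefficients. It follows that $p^{2a}N_1/N$ is an integer.

By \cite[Theorem 4.9]{shimizu}, the integral category $\D'$ has dimension $N/N_1$. This integer is a power of $p$ by the previous paragraph, and it is divisible by $p$ exactly once. So it equals $p$.

The dimension of $\D\cap\D'$ divides both $N_1$ and $p$ \cite[Theorem 6.3.13]{egno}. Hence $\D\cap\D'$ consists of multiples of $\mathbf 1$. The projective cover of $\mathbf 1$ in $\D'$ is a quotient of $P_0\in\D$, so it is $\mathbf 1$. Thus $\D'$ is a fusion category of dimension $p$, and it is pointed by \cite[Corollary 8.30]{eno}. Its non-trivial simple objects are not in $\D$, so their twists differ from $1$.
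\end{proof}

\section{Application}\label{application}

We now return to a Hopf algebra $(H,R)$ as in Theorem \ref{main}. By Proposition \ref{odd} we may assume that it is ribbon. We keep the notation $\C$, $G$, $F$, $I$ of Lemma \ref{deeq}.

Let $p$ be a prime as in that theorem, and suppose that $p\nmid\dim\overline H=|G|$. Then $p$ divides $N$ exactly once.

\begin{lemma}\label{hyp}
One of the conditions {\rm(a)}, {\rm(b)} of Proposition \ref{key} holds in $\C$.
\end{lemma}

\begin{proof}
Let $\kappa\in G(H)$ be the pivotal element. For $X\in\C$ we have $|G|\dim X=\Tr(\kappa|I(X))$. If the order of $\kappa$ is prime to $p$, then $\dim X$ is fixed by $J$, and (b) holds.

Otherwise $H$ has a group-like element $x$ of order $p$. It defines a character $\chi_x(Y)=\Tr(x|Y)$ of $\Gr(\Rep H)$, with values in $\Z[\zeta_p]$. We have $\pi(x)=1$, by the Nichols--Zoeller theorem, so $\chi_x(\overline H)=|G|$.

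By the formulas in Lemma \ref{deeq}, $F$ maps $\Gr(\Rep H)\otimes k$ onto the algebra of invariants $(\Gr\otimes k)^G$. Moreover $\chi_x=\chi\circ F$, where $\chi=|G|^{-1}\chi_x\circ I$. So $\chi$ is a character of $(\Gr\otimes k)^G$. It differs from $\delta$, because $x\neq1$.

The idempotent $\varepsilon$ is $G$-invariant, and $\chi(\varepsilon)\equiv\delta(\varepsilon)=1$ modulo $1-\zeta_p$. So $\chi(\varepsilon)=1$. The characters of $\Gr$ that extend $\chi$ are therefore exceptional. They form a single $G$-orbit, so their number is odd. The involution $\sigma_{-m_0}$ fixes $\zeta_p$, hence permutes them, and it must fix one. Thus (a) holds.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
By Lemma \ref{hyp}, Theorem \ref{pointed} applies to $\C$. The group $G$ preserves $\D$, and hence $\D'$. It acts on the group $C_p$ of simple objects of $\D'$ preserving a non-trivial quadratic form, so it acts through $\pm1$. As $|G|$ is odd, the action is trivial.

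Let $X$ be a generator of this group. The obstruction to an equivariant structure on $X$ lies in $H^2(G,k^\times)$ and is killed by $p$, so it vanishes. Hence $X=F(\eta)$ for a one dimensional $H$-module $\eta\in G(H^*)$. Replacing $\eta$ by a suitable power, we may assume that it has order $p$ and that $(\eta\otimes\eta)(R_{21}R)\neq1$.

By \cite[Proposition 4.9 (ii)]{natale}, $z=\Phi_R(\eta)$ is a central group-like element with $z^p=1$. Also $\eta(z)\neq1$. Since $p^2\nmid|G(H)|$, the group $\langle z\rangle$ contains every element of order $p$ in $G(H)$. In particular it contains $(\eta\otimes\id)(R)$ and $(\id\otimes\eta)(R)$, which are therefore central. Applying $\eta\otimes\id$ to $\Delta^{\mathrm{cop}}(h)R=R\Delta(h)$, we conclude that $\eta$ is central in $H^*$.

Let $H'=H/(z-1)H$. The subspaces $\eta^jH'^*$, $0\le j<p$, are the eigenspaces of translation by $z$ on $H^*$. So multiplication is a Hopf algebra isomorphism $k\langle\eta\rangle\otimes H'^*\to H^*$. Dually, $H\simeq kC_p\otimes H'$.

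The two mixed components of $R$ are trivial, because $(\eta\otimes\id)(R)$ and $(\id\otimes\eta)(R)$ map to $1$ in $H'$. Hence $R$ is the product of its images $R_0$ and $R'$. Finally, $R_0$ is factorizable since $\eta(z)\ne1$. \qed

\medbreak Corollary \ref{fact} follows by induction, as a tensor factor of a factorizable ribbon Hopf algebra is again factorizable and ribbon.

\begin{lemma}\label{ppower}
Let $\C$ be a non-semisimple integral modular category with $N=q^j$, $q$ prime. Then $q$ divides $|P|$ for every projective object $P$, and $j\geq3$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the primitive idempotent of $\Gr\otimes\Z_q$ with $\delta(\varepsilon)=1$. By Corollary \ref{primes}, $T=T_q$. So $\varepsilon V$ is stable under $T$, by Proposition \ref{homog}. It is also stable under $U$, and hence under $S$. Since it contains $r$, it contains $Sr$.

The element $r$ has a non-zero component in every $V_b$. Thus $Sr$ has a non-zero component in every non-zero $V_\chi$. In particular, the character $\dim$ takes the value $1$ on $\varepsilon$, so it is congruent to $\delta$ modulo a prime over $q$.

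As $\C$ is not semisimple, $\dim P=0$ for every projective $P$. Therefore $q$ divides $|P|$. Applying this to $\St$, we obtain $N\geq|\St|^2+|P_0|>q^2$.
\end{proof}

\subsection*{Proof of Theorem \ref{appl}}
Apply Theorem \ref{main} repeatedly to the prime divisors of $d$ that divide $\dim\Phi_R(H^*)$, leaving the prime $3$ for the end. When its turn comes, the only other possible prime divisor of $\dim\Phi_R(H^*)$ is $q$, so the theorem applies to it as well.

We obtain $H\simeq kC_e\otimes H'$, where $H'$ is a non-semisimple quasitriangular Hopf algebra with $\dim\Phi_{R'}(H'^*)=q^j$, $j\leq n$. The modular category attached to $H'$ in Lemma \ref{deeq} is not semisimple. Lemma \ref{ppower} gives $n\geq j\geq3$. The functor $F$ preserves projective objects and their Frobenius--Perron dimensions, so $q$ divides the dimension of every projective module.

Suppose $n=3$. Then $j=3$, and $\overline{H'}$ is triangular of odd square-free dimension $d/e$. By \cite[Lemma 5.1]{natale}, it is a group algebra $kG$ with trivial $R$-matrix. Since $|G|$ is prime to $q$, the algebra $B=\Phi_{R'}(H'^*)$ is a normal Hopf subalgebra and $R'\in B\otimes B$; see \cite[Proposition 4.10]{natale} and \cite[Lemma 3.5]{byz}. So we have an exact sequence
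$$k\to B\to H'\to kG\to k.$$
The Hopf algebra $B$ is quasitriangular of dimension $q^3$, and it is not semisimple, because $H'$ is not. It is ribbon, by Proposition \ref{odd}. Garc\'\i a proved that a ribbon Hopf algebra of dimension $q^3$ is a group algebra or a Frobenius--Lusztig kernel \cite{garcia}. Hence $B\simeq u_\xi(\mathfrak{sl}_2)$, as claimed. \qed

\end{document}
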